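\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\bil}[1]{\langle #1\rangle}

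\begin{document}

\title{Products of dual semicanonical basis vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss, Leclerc and Schr\"oer showed that a product of two dual
semicanonical basis vectors belongs to the basis if there are no
extensions between general modules of the two corresponding components
of Lusztig's nilpotent varieties.
We prove the converse, for any number of factors and for every symmetric
Kac-Moody algebra.
In particular, the square of a basis vector is a basis vector only if its
component is pseudorigid, which answers a question of Lapid and Shusterman.
It also follows that every basis vector is in a unique way a product of
prime basis vectors.
Finally, the generic vanishing of extensions between two components
can be read off from the edges of their Newton polytopes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

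%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
Let $Q$ be a finite quiver without loops, let $\Lam$ be its preprojective
algebra, and let $\mathfrak n$ be the positive part of the associated
symmetric Kac-Moody algebra.
Lusztig \cite{Lu00} constructed a basis of $U(\mathfrak n)$ indexed by the
irreducible components $Z$ of the varieties $\Lam_\V$ of nilpotent
$\Lam$-modules.
We are concerned with the dual basis $\cS^*=\{\rho_Z\}$, the
{\em dual semicanonical basis}.
For two components put
\[
\ext^1_\Lam(Z_1,Z_2)=\min\{\dim\Ext^1_\Lam(x_1,x_2)\mid
(x_1,x_2)\in Z_1\times Z_2\}.
\]
By \cite{CBSc}, this number is zero exactly when $Z=\overline{Z_1\oplus Z_2}$
is an irreducible component.
Geiss, Leclerc and Schr\"oer \cite[Theorem 1.1]{GLS1} proved that in this
case $\rho_{Z_1}\rho_{Z_2}=\rho_Z$.

\subsection{}
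One would like to know whether this accounts for all the products of basis
vectors which are basis vectors.
In type $\A_n\ (n\le 4)$ it does, by \cite[Theorems 1.2 and 12.1]{GLS1};
the proof uses an explicit list of the indecomposable modules.
There are related results for cluster monomials, which correspond to
components with a dense orbit: cluster variables are irreducible
\cite{GLS4}, and a tropical invariant due to Cao decides whether a product
of two cluster monomials is a cluster monomial, see \cite[\S 4]{Cao}.
Lapid and Shusterman \cite{LS}, working in type $\A$, call $Z$
{\em pseudorigid} if $\ext^1_\Lam(Z,Z)=0$, and they leave open whether
$\rho_Z^2\in\cS^*$ forces $Z$ to be pseudorigid.

The multiplication formula of \cite{GLS2} expresses $\rho_{Z_1}\rho_{Z_2}$
through the middle terms of non-split extensions, when these exist.
Its coefficients are Euler characteristics, and the difficulty is to rule
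out cancellation.

\subsection{}
We settle the problem without any assumption on the quiver or on the
components.

\begin{Thm}\label{ThmA}
For irreducible components $Z_1,\ldots,Z_r$, not necessarily distinct,
the following are equivalent:
\begin{itemize}
\item[(a)] $\rho_{Z_1}\cdots\rho_{Z_r}$ is a scalar multiple of an element
of $\cS^*$;
\item[(b)] $\ext^1_\Lam(Z_i,Z_j)=0$ for all $i\ne j$;
\item[(c)] $Z=\overline{Z_1\oplus\cdots\oplus Z_r}$ is an irreducible
component, and $\rho_{Z_1}\cdots\rho_{Z_r}=\rho_Z$.
\end{itemize}
\end{Thm}

The implication (b) $\Rightarrow$ (c) is the result of \cite{CBSc,GLS1}
recalled above, and the new one is (a) $\Rightarrow$ (b).
Taking all the factors equal we answer the question of \cite{LS}.

\begin{Cor}\label{CorB}
Let $k\ge 2$. Then $\rho_Z^k\in\cS^*$ if and only if $Z$ is pseudorigid.
\end{Cor}

Call an element of $\cS^*-\{1\}$ {\em prime} if it is not a product of two
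elements of $\cS^*-\{1\}$.
Recall that $Z$ is {\em indecomposable} if its general module is.

\begin{Cor}\label{CorC}
The vector $\rho_Z$ is prime if and only if $Z$ is indecomposable.
Up to the order of the factors, each element of $\cS^*$ has exactly one
factorization into primes, namely the one given by the canonical
decomposition of its component.
A product of elements of $\cS^*$ lies in $\cS^*$ if and only if the product
of any two of its factors does.
\end{Cor}

\subsection{}
The proof goes through a polyhedral criterion.
For an integer $\ell$ we consider the flags of $\ell$ submodules of a
general module of $Z$ whose subquotients are representations of a fixed
acyclic orientation of $Q$.
Their dimension vectors span a polytope $P(Z)$, which is the Newton
polytope of a polynomial determined by $\rho_Z$.
The ambient space carries an explicit bilinear form $\bil{-,-}$, see
(\ref{form}).
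Each edge of $P(Z_1)+P(Z_2)$ is the sum of a face $[a^-,a^+]$ of $P(Z_1)$
and a face $[b^-,b^+]$ of $P(Z_2)$, where $a^-\le a^+$ and $b^-\le b^+$
coordinatewise. One of these faces may be a point.

\begin{Thm}\label{ThmD}
Let $Z_i\subseteq\Lam_{\V_i}\ (i=1,2)$ be irreducible components, and let
$\ell\ge\dim\V_1+\dim\V_2$.
Then $\ext^1_\Lam(Z_1,Z_2)=0$ if and only if every edge of $P(Z_1)+P(Z_2)$
satisfies
\begin{equation}\label{E}
\bil{b^+,a^+-a^-}=\bil{a^+,b^+-b^-}\ge 0. \tag{E}
\end{equation}
\end{Thm}

At a vertex, and at the first nontrivial term along an edge, the Euler
characteristics in question are positive.
This is why condition (a) of Theorem~\ref{ThmA} implies (\ref{E}).
To pass from the edges to the whole polytope we follow a volume preserving
piecewise linear flow on a space of stability parameters.
Condition (\ref{E}) makes certain quantities monotone along this flow, and
its behaviour for large time allows us to reduce to a proper face.

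\subsection{}
Several of our tools are adapted from earlier work.
Flags of $\Lam$-modules were related to quiver Grassmannians in \cite{GLS3},
and our graded algebra $\Gam$ is a variant of the one in \cite{HL}.
The description of faces by semistable subquotients is that of Baumann,
Kamnitzer and Tingley \cite{BKT}.
The spaces $E_\si$ below play the role of the $E$-invariant of \cite{DF}.
Lemma~\ref{general}\,(b) is a version, relative to a face, of results of
Crawley-Boevey \cite{CB1} and Fei \cite{F}.
The flow is the continuous form of Brown's fictitious play \cite{Br} for a
symmetric zero-sum game; for the Hamiltonian view of fictitious play see
\cite{OS}.

\subsection{}
Section~\ref{nilp} collects the results that we quote.
In Sections~\ref{latt} and \ref{faces} we develop the homological algebra
of flags and define the polytopes.
Section~\ref{gen} contains dimension counts for general modules, and in
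Section~\ref{edges} these are used to derive (\ref{E}).
The flow is studied in Section~\ref{flows}, which involves only convex
geometry.
In Section~\ref{tests} we construct auxiliary modules attached to its limit
directions.
The theorems are proved in Section~\ref{end}, and Section~\ref{concl}
mentions an open problem.

\subsection{}
We work over $\C$, and $\Lam$-modules are finite-dimensional and nilpotent.
A property holds for {\em general} points of a variety if it holds on a
dense open subset.
We write $\hom$ and $h^1$ for the dimensions of $\Hom$ and $H^1$.
If $P$ is a polytope and $\si$ is a linear form, then $P_\si$ is the face
on which $\si$ is maximal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nilpotent varieties and semicanonical bases}\label{nilp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
Write $Q=(I,Q_1,s,e)$.
The algebra $\Lam$ is the path algebra of the double quiver, with arrows
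$\alpha,\alpha^*\ (\alpha\in Q_1)$, modulo
$\sum_\alpha(\alpha^*\alpha-\alpha\alpha^*)$.
We denote its vertex idempotents by $1_i$ and the corresponding simple
modules by $S_i$.
Reversing an arrow changes $\Lam$ by an isomorphism fixing the $1_i$, so we
may assume that $I=\{1,\ldots,|I|\}$ and that $s(\alpha)>e(\alpha)$ for all
$\alpha\in Q_1$.
Put
\[
\bil{\nu,\nu'}_Q=\sum_{i\in I}\nu_i\nu'_i-
\sum_{\alpha\in Q_1}\nu_{s(\alpha)}\nu'_{e(\alpha)}.
\]
Let $\V$ be an $I$-graded space with dimension vector $\nu$ and automorphism
group $G_\V$.
By \cite[\S 12]{Lu91}, the variety $\Lam_\V$ of nilpotent module structures
on $\V$ has pure dimension $\dim G_\V-\bil{\nu,\nu}_Q$.

\subsection{}
For $\Lam$-modules $y,x$ we use the complex $C(y,x)$ of
\cite[Lemma 1]{CB2}, with terms
\[
C^0=C^2=\bigoplus_i\Hom_\C(1_iy,1_ix),\qquad
C^1=\bigoplus_\beta\Hom_\C(1_{s(\beta)}y,1_{e(\beta)}x),
\]
where $\beta$ runs over the arrows of the double quiver, and with
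differentials
\[
\partial^0f=(\beta f-f\beta)_\beta,\qquad
\partial^1\xi=\sum_{\alpha\in Q_1}
(\alpha^*\xi_\alpha+\xi_{\alpha^*}\alpha-\alpha\xi_{\alpha^*}-\xi_\alpha\alpha^*).
\]
Its $1$-cocycles are the block triangular module structures on $x\oplus y$
with submodule $x$ and quotient $y$.
Its cohomology groups are $\Hom_\Lam(y,x)$, $\Ext^1_\Lam(y,x)$ and
$\Hom_\Lam(x,y)^*$.
Hence, if $\nu,\nu'$ are the two dimension vectors,
\begin{equation}\label{CB}
\dim\Ext^1_\Lam(y,x)=\hom(y,x)+\hom(x,y)-\bil{\nu,\nu'}_Q-\bil{\nu',\nu}_Q.
\end{equation}
In particular $\ext^1_\Lam$ is symmetric.

By \cite{CBSc}, the set $\overline{Z_1\oplus\cdots\oplus Z_r}$ is an
irreducible component if and only if $\ext^1_\Lam(Z_i,Z_j)=0$ for $i\ne j$.
Every component is of this form with indecomposable $Z_i$, unique up to
order. This is its {\em canonical decomposition}.

\subsection{}
Let $\M\cong U(\mathfrak n)$ be Lusztig's algebra of constructible functions
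\cite{Lu00}.
It is generated under convolution by the characteristic functions of the
$S_i$.
A product of divided powers of these generators sends $x$ to the Euler
characteristic of the variety of chains of submodules of $x$ with prescribed
subquotients $S_{i_1}^{c_1},S_{i_2}^{c_2},\ldots$.
Let $\delta_x\in\M^*$ be evaluation at $x$.
By \cite[Lemmas 7.1 and 7.3]{GLS1},
\begin{equation}\label{delta}
\rho_Z=\delta_x\ \text{ for general }x\in Z,\qquad
\delta_x\delta_y=\delta_{x\oplus y}\ \text{ for all }x,y.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattices}\label{latt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{deflat}
Fix $\ell\ge1$.
A {\em lattice} in a $\Lam$-module $x$ is a chain of submodules
\[
X=(0=X_0\subseteq X_1\subseteq\cdots\subseteq X_\ell=x)
\]
with $\alpha^*X_n\subseteq X_{n-1}$ for all $n$ and all $\alpha\in Q_1$.
If $\dim x\le\ell$, a composition series provides a lattice.
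From now on we only consider modules which have a lattice.
Termwise sums and intersections of lattices are lattices.

Grade the algebra $\Gam=\Lam[T]$ by $\deg\alpha=0$, $\deg\alpha^*=-1$,
$\deg T=1$.
Let $\hat x$ be the graded $\Gam$-module which has a copy of $x$ in each
degree, with $T$ acting as the identity from each copy to the next.
Setting $X_n=0$ for $n<0$ and $X_n=x$ for $n>\ell$, we regard a lattice $X$
as a graded submodule of $\hat x$. It is free over $\C[T]$.
Homomorphisms of graded $\Gam$-modules have degree zero.

Let $\cA$ be the category of finite-dimensional graded $\Gam$-modules
concentrated in degrees $1,\ldots,\ell-1$.
The quotients of $X$ which belong to $\cA$ are the $X/X'$ for lattices
$X'\subseteq X$.
The submodules of $\hat x/X$ which belong to $\cA$ are the $X'/X$ for
lattices $X'\supseteq X$.
For degree reasons, every homomorphism from a lattice to $\hat x/X$ has its
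image in $\cA$.

\subsection{}
Let $K=(\R^I)^\ell$ and $K^0=\{a\in K\mid a_\ell=0\}$.
If $N$ is a lattice or an object of $\cA$, its {\em class} $[N]\in K$ is the
list of dimension vectors of $N_1,\ldots,N_\ell$.
We drop the brackets when a class is the argument of a linear or bilinear
form.
With $a_0=b_0=0$, define
\begin{equation}\label{form}
\bil{a,b}=\sum_{n=1}^\ell
\bigl(\bil{a_n-a_{n-1},b_n}_Q+\bil{b_{n-1},a_n-a_{n-1}}_Q\bigr).
\end{equation}
A telescoping sum gives
\begin{equation}\label{sym}
\bil{a,b}+\bil{b,a}=\bil{a_\ell,b_\ell}_Q+\bil{b_\ell,a_\ell}_Q.
\end{equation}
Thus $\bil{a,b}=-\bil{b,a}$ as soon as $a$ or $b$ lies in $K^0$.

\subsection{}
Let $Y$ be a lattice in $y$, and let $N$ be a graded $\Gam$-module with
finite-dimensional homogeneous parts.
Define a complex $C(Y,N)$ by the formulas for $C(y,x)$, using homogeneous
$\C[T]$-linear maps $Y\to N$ of degree $0$ in $C^0$, of degree $\deg\beta$
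in the $\beta$-summand of $C^1$, and of degree $-1$ in $C^2$.
Denote its cohomology by $H^j(Y,N)$.

Since $Y$ is free over $\C[T]$, the functor $C(Y,-)$ is exact.
Clearly $H^0(Y,N)=\Hom_\Gam(Y,N)$.
If $N$ is a lattice or lies in $\cA$, then counting generators of $Y$ shows
that $C(Y,N)$ has Euler characteristic $\bil{Y,N}$.

We have $C(Y,\hat x)=C(y,x)$.
For a lattice $X$ in $x$, the subcomplex $C(Y,X)$ consists of the maps
compatible with the two filtrations, so it grows when $X$ grows or $Y$
shrinks.
The class of an extension $0\to x\to x'\to y\to0$ comes from $H^1(Y,X)$ if
and only if some lattice in $x'$ induces $X$ on $x$ and $Y$ on $y$.
To see the ``if'' part, choose a splitting of filtered $I$-graded vector
spaces.

\begin{Lem}\label{serre}
We have $H^2(Y,N)^*\cong\Hom_\Gam(N,\hat y/Y)$.
\end{Lem}

\begin{proof}
A $\C[T]$-linear map $Y\to\hat y/Y$ of degree $-1$ lifts to a linear
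endomorphism of $y$.
The lift is unique up to maps sending each $Y_n$ into $Y_{n-1}$, so its trace
is well defined.
Composition followed by this trace is a pairing
\[
\Hom_{\C[T]}(Y,N)_{j}\times\Hom_{\C[T]}(N,\hat y/Y)_{-1-j}\longrightarrow\C.
\]
It is perfect, since a generator of $Y$ in degree $n$ contributes $N_{n+j}$
to the first space and $N_{n+j}^*$ to the second.
So the dual of $C^2(Y,N)$ consists of the $I$-graded $\C[T]$-linear maps
$g:N\to\hat y/Y$ of degree zero.
The value of $g$ on $\partial^1\xi$ is the trace of
$\sum_\alpha((g\alpha^*-\alpha^*g)\xi_\alpha-(g\alpha-\alpha g)\xi_{\alpha^*})$.
This vanishes for all $\xi$ exactly when $g$ commutes with the arrows.
\end{proof}

\subsection{}\label{dual}
The dual space $x^\vee$ is a module over the preprojective algebra of
$Q^{\rm op}$.
The rule $X^\vee_n=(x/X_{\ell-n})^*$ is an inclusion reversing bijection from
lattices in $x$ to lattices in $x^\vee$.
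For $N\in\cA$ put $N^\vee_n=(N_{\ell-n})^*$.
Formula (\ref{form}) gives $\bil{X^\vee,N^\vee}=\bil{X,N}$, where the left
side is computed for $Q^{\rm op}$.

\subsection{}
Let $\Lat_m(x)$ be the projective variety of lattices of class $m$ in $x$.
Part (b) of the next lemma is proved by the standard induction of
\cite[\S 12]{Lu91}.

\begin{Lem}\label{string}
Let $m\in K$.
\begin{itemize}
\item[(a)] The function $x\mapsto\chi(\Lat_m(x))$ belongs to $\M$.
\item[(b)] The set $U(m)$ of those $x\in\Lam_\V$ whose largest lattice has
class $m$ is irreducible or empty.
\end{itemize}
\end{Lem}

\begin{proof}
Refine a lattice $X$ by inserting the submodules
$X_{n-1}+(1_1+\cdots+1_i)X_n$.
This identifies lattices with chains of submodules whose successive
subquotients are powers of $S_{i_1},S_{i_2},\ldots$, where the word
$(i_1,i_2,\ldots)$ is $(1,\ldots,|I|)$ repeated $\ell$ times.
This proves (a).

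The largest such chain is obtained by taking at each step the
$S_{i_j}$-isotypic part of the socle of the remaining quotient.
We show, by induction on the length of an arbitrary word, that the modules
which are exhausted by this process with given multiplicities
$(c_1,c_2,\ldots)$ form an irreducible or empty set.
As $Q$ has no loops, these modules are the middle terms of the extensions
$0\to S_{i_1}^{c_1}\to x\to x'\to0$ in which $x'$ has multiplicities
$(c_2,\ldots)$ and $\Hom_\Lam(S_{i_1},x')=0$.
The last condition is open, and it says that $\partial^1$ is surjective in
$C(x',S_{i_1})$.
So the cocycles form a vector bundle over an irreducible set of modules
$x'$, and we conclude by applying the connected group $G_\V$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polytopes and their faces}\label{faces}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{poly}
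Let $P(x)\subset K$ be the convex hull of the classes of the lattices in $x$.
If $x'$ is an extension of $y$ by $x$, then $P(x')\subseteq P(x)+P(y)$, with
equality for the direct sum.
Having a lattice of a given class is a closed condition.
Hence the general modules of a component $Z$ have a common polytope $P(Z)$,
and each class of a lattice in such a module occurs in every module of $Z$.

Let $\si$ be a linear form on $K$.
A {\em $\si$-lattice} in $x$ is a lattice whose class lies in $P(x)_\si$.
Since $[X+X']+[X\cap X']=[X]+[X']$, the $\si$-lattices are closed under sums
and intersections.
So there is a largest one $X_\si^+$ and a smallest one $X_\si^-$, and these
depend only on the face $P(x)_\si$.
In particular, each vertex of $P(x)$ is the class of exactly one lattice.
For modules $y,w$ we write $Y^\pm_\si,W^\pm_\si$.

Let $\cW_\si$ be the category of those $N\in\cA$ such that $\si(N)=0$ and
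$\si(N')\le0$ for all submodules $N'$.
It is abelian, and its simple objects are called {\em stable}.
It contains
\[
M_\si(x)=X_\si^+/X_\si^-,
\]
and the subobjects of $M_\si(x)$ in $\cW_\si$ correspond to the
$\si$-lattices in $x$.
When $\si$ is fixed we omit it from the notation.
Subobjects, quotients and composition factors of objects of $\cW$ are then
taken in $\cW$.

\subsection{}
The following lemma contains the homological algebra that we need.

\begin{Lem}\label{hom}
Fix $\si$. Let $x,y$ be $\Lam$-modules and let $N\in\cW$.
\begin{itemize}
\item[(a)] We have $H^2(Y^+,L)=0$ if $L\in\cW$ or if $L$ is a $\si$-lattice.
In particular $H^1(Y^+,-)$ is right exact on $\cW$.
\item[(b)] We have
\[
\bil{Y^+,N}=\hom(M(y),N)-h^1(Y^+,N),\qquad \bil{Y^-,N}\le\hom(N,M(y)).
\]
\item[(c)] The space $H^1(Y^+,X^+)$ embeds in $\Ext^1_\Lam(y,x)$.
Its image $E_\si(y,x)$ satisfies
\begin{gather*}
\bil{Y^+,X^+}=\hom(y,x)-\dim E_\si(y,x),\\
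\dim E_\si(y,x)+\dim E_\si(x,y)=\dim\Ext^1_\Lam(y,x).
\end{gather*}
\item[(d)] If $X,Y$ are lattices in $x,y$ such that $[X]+[Y]$ is a vertex of
$(P(x)+P(y))_\si$, then
\[
\bil{Y,X}\le\bil{Y^+,X^+}+h^1(Y^+,M(x))=\bil{Y^+,X^-}+\hom(M(y),M(x)).
\]
\end{itemize}
\end{Lem}

\begin{proof}
Let $0\ne J\in\cA$. By \ref{deflat} we have $\si(J)\ge0$ if $J$ is a factor
module of a $\si$-lattice or of an object of $\cW$, and $\si(J)>0$ if it is a
factor module of $Y^-$.
We have $\si(J)\le0$ if $J$ is a submodule of an object of $\cW$, and
$\si(J)<0$ if it is a submodule of $\hat y/Y^+$.
Applying this to images, we get for $L$ as in (a)
\[
\Hom_\Gam(L,\hat y/Y^+)=0,\qquad\Hom_\Gam(Y^-,N)=0.
\]
Together with Lemma~\ref{serre} this gives (a).
It also gives $H^0(Y^+,N)=\Hom_\Gam(M(y),N)$ and
$H^2(Y^-,N)^*=\Hom_\Gam(N,M(y))$, whence (b).

Likewise $H^0(Y^+,\hat x/X^+)=0$.
So $H^0(Y^+,X^+)=\Hom_\Lam(y,x)$, and $H^1(Y^+,X^+)$ embeds in
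$\Ext^1_\Lam(y,x)$.
Now (c) follows from (a), (\ref{CB}) and (\ref{sym}).

The equality in (d) follows from (b).
Let $E'\subseteq E_\si(y,x)$ be the image of $H^1(Y^+,X^-)$.
By (a) it has codimension $h^1(Y^+,M(x))$.
Let $\si'$ be a form which selects the vertex $[X]+[Y]$.
Since $C(Y^+,X^-)\subseteq C(Y,X)$, we have $E'\subseteq E_{\si'}(y,x)$.
The inequality now follows from (c) for $\si$ and $\si'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General modules}\label{gen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{pairs}
Fix $\si$.
Let $\Lam(m)$ be the variety of pairs $(x,X)$ with $x\in\Lam_\V$ and
$X\in\Lat_m(x)$.
It is a $G_\V$-homogeneous bundle over a flag variety of dimension
$\dim G_\V-\dim C^0(X,X)$.
The fibre is the zero set of the preprojective relation, viewed as a map
$C^1(X,X)\to C^2(X,X)$ with differential $\partial^1$.
Hence every irreducible component of $\Lam(m)$ has dimension at least
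\[
\dim G_\V-\bil{m,m}=\dim\Lam_\V.
\]
The pairs with $X=X^+$ form a subset $\Lam^+(m)$.
It is open, being defined by the absence of lattices of certain classes, and
it maps injectively to $\Lam_\V$.
By Lemma~\ref{hom}\,(a) it is smooth of dimension $\dim\Lam_\V$.

\begin{Lem}\label{count}
Let $(N_s)_{s\in\Sigma}$ be an algebraic family of objects of $\cW$ of class
$d$.
Let $\cI$ be the variety of all $(x,X,s,u)$ with $(x,X)\in\Lam^+(m)$ and
$u:X\to N_s$ surjective.
Its local dimension at $(x,X,s,u)$ is
\[
\dim\Lam_\V+\dim_s\Sigma+\bil{m,d}.
\]
For general $x\in\Lam_\V$, the fibre of $\cI$ over $x$ has local dimension
$\dim_s\Sigma+\bil{m,d}$ at each of its points.
\end{Lem}

\begin{proof}
Since $H^2(X,N_s)=0$, the $1$-cocycles of $C(X,N_s)$ form a vector bundle
over $\Lam^+(m)\times\Sigma$.
The equation $\partial^0u=0$ takes values in this bundle, which gives the
lower bound.
Now fix $s$.
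If we move $x$ along a $1$-cocycle $\xi$ of $C(X,X)$ and $u$ along $\dot u$,
then $\partial^0u$ changes to first order by $\partial^0\dot u-u\xi$.
Every $1$-cocycle of $C(X,N_s)$ has this form, because $\ker u$ is a
$\si$-lattice and so $H^2(X,\ker u)=0$.
Thus the fibre over $s$ is smooth of dimension $\dim\Lam_\V+\bil{m,d}$, which
gives the upper bound.
The last statement follows from generic flatness over $\Lam_\V$.
\end{proof}

\begin{Lem}\label{general}
Let $N\in\cW$. For general $x\in\Lam_\V$ the following hold:
\begin{itemize}
\item[(a)] If $N$ is a quotient of $M(x)$, then $H^1(X^+,N)=0$.
\item[(b)] With $N'$ running over the subobjects of $N$,
\begin{align*}
\hom(M(x),N)&\le\max_{N'}\,\bil{X^+,N'}+(\dim N)^2,\\
\hom(N,M(x))&\le\max_{N'}\,\bil{X^-,N/N'}+(\dim N)^2.
\end{align*}
\end{itemize}
\end{Lem}

\begin{proof}
For (a), apply Lemma~\ref{count} to the family consisting of $N$ alone.
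It gives $\hom(M(x),N)=\bil{X^+,N}$, and we use Lemma~\ref{hom}\,(b).
For the first inequality of (b), sort the maps $M(x)\to N$ by the class $d$
of their image.
Then apply Lemma~\ref{count} to the family of subobjects of $N$ of class $d$,
whose base has dimension at most $(\dim N)^2$.
The second inequality is the first one for $x^\vee$, $N^\vee$ and the form
$J^\vee\mapsto-\si(J)$, see \ref{dual}.
\end{proof}

\subsection{}
Let $\cR_d$ be the variety of objects of $\cA$ on a fixed graded space of
class $d$, and let $G_d$ be its base change group.
For $N$ of class $d$ put
\[
\pa(N)=\dim_N\cR_d-\dim G_d.
\]
This number is upper semicontinuous in families.

\begin{Lem}\label{par}
Let $x\in\Lam_\V$ be general, and let $S$ be a stable quotient of $M(x)$
with $\bil{X^+,S}<0$. Then $\pa(S)=-\bil{X^+,S}$.
\end{Lem}

\begin{proof}
Put $d=[S]$ and $h=\hom(M(x),S)$, and let $1\le j\le h$.
Apply Lemma~\ref{count} to the family $N\mapsto N^{\oplus j}$ over the open
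set $\Sigma\subseteq\cR_d$ of stable objects.
Only finitely many pairs $(d,j)$ can occur, so one dense open set of modules
$x$ serves for all of them.

All orbits in $\Sigma$ have dimension $\dim G_d-1$, so they are closed in
$\Sigma$. Only finitely many of them consist of quotients of $M(x)$.
Hence the fibre over $x$ has local dimension $\dim G_d-1+jh$ at a surjection
onto $S^{\oplus j}$. We obtain
\[
\pa(S)+1=j\,(h-\bil{X^+,S}),\qquad(1\le j\le h).
\]
As $h-\bil{X^+,S}>0$, this forces $h=1$, and the lemma follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The edge condition}\label{edges}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}\label{reform}
Consider an edge as in Theorem~\ref{ThmD}, and let $\gamma\in K^0$ be its
primitive direction vector with nonnegative coordinates.
Write $a^+-a^-=\lambda\gamma$ and $b^+-b^-=\mu\gamma$.
Since $\bil{\gamma,\gamma}=0$, we have $\bil{a^-,\gamma}=\bil{a^+,\gamma}$ and
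$\bil{b^-,\gamma}=\bil{b^+,\gamma}$. Condition (\ref{E}) reads
\begin{equation}\label{E2}
\lambda\bil{b^+,\gamma}=\mu\bil{a^+,\gamma}\ge0.
\end{equation}
The equality here is equivalent to $\bil{b^+,a^+}=\bil{b^-,a^-}$.
So it holds on all edges if and only if $\bil{b,a}$ has the same value at all
vertices $a+b$ of $P(Z_1)+P(Z_2)$.

\begin{Prop}\label{necessary}
Suppose that $\rho_{Z_1}\cdots\rho_{Z_r}$ is a scalar multiple of $\rho_Z$,
where $Z\subseteq\Lam_\V$ and $\ell\ge\dim\V$.
Then {\rm(\ref{E})} holds for $(Z_i,Z_j)$ whenever $i\ne j$.
\end{Prop}

\begin{proof}
Take general modules $x_i\in Z_i$ and $v\in Z$, and put
$x=x_1\oplus\cdots\oplus x_r$.
By (\ref{delta}) and Lemma~\ref{string}\,(a), the numbers $\chi(\Lat_m(x))$
and $\chi(\Lat_m(v))$ are proportional as $m$ varies.
At a vertex of the respective polytope they equal $1$.
Therefore
\begin{equation}\label{chi}
P(x)=P(v),\qquad \chi(\Lat_m(x))=\chi(\Lat_m(v))\ \text{ for all }m.
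\end{equation}
In particular $x$ and $v$ lie in the same set $U=U(m)$ of
Lemma~\ref{string}\,(b).
It is irreducible and contains a dense subset of $Z$, so $x\in U\subseteq Z$.

We first prove the equality in (\ref{E}).
Take $i\ne j$ and a class $\xi\in E_0(x_j,x_i)$, where the index $0$ is the
zero form.
The middle term $x'$ of $\xi$ has a lattice inducing the largest lattices of
$x_i$ and $x_j$.
Hence the direct sum of $x'$ and the remaining $x_k$ lies in $U\subseteq Z$,
and its polytope contains $P(Z)=\sum_kP(x_k)$.
It follows that $P(x')=P(x_i)+P(x_j)$.
If $\si$ selects a vertex of this polytope, then the $\si$-lattice of $x'$
induces those of $x_i$ and $x_j$, so $\xi\in E_\si(x_j,x_i)$.
Thus $E_0(x_j,x_i)\subseteq E_\si(x_j,x_i)$, and similarly with $i$ and $j$
interchanged.
By Lemma~\ref{hom}\,(c) both inclusions are equalities, and
$\bil{X^+_{j,\si},X^+_{i,\si}}$ does not depend on the vertex, as required.

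Now suppose that the inequality in (\ref{E}) fails, say for an edge of
$P(Z_1)+P(Z_2)$ with direction $\gamma$.
Choose $\si$ generic among the forms selecting this edge.
Then $P(Z)_\si$ is also an edge with direction $\gamma$.
We may assume that Lemma~\ref{par} for this $\si$ applies to $v$ and to the
$x_i$.
Put $[M(x_i)]=\lambda_i\gamma$ and $k_i=\bil{X_i^+,\gamma}$.
We know that $\lambda_ik_j=\lambda_jk_i$ for all $i,j$, and that
$\lambda_1k_2=\lambda_2k_1<0$.
So the $k_i$ are obtained from the $\lambda_i$ by multiplication with one
negative number, and $k_1,k_2<0$. Hence
\begin{equation}\label{strict}
k_1+\cdots+k_r<k_i\le0,\qquad(1\le i\le r).
\end{equation}

Let $m=[X^+]$, and let $d$ be the smallest positive multiple of $\gamma$ which
is the class of a quotient of $M(x)$.
All quotients of class $d$ are stable.
So $\Lat_{m-d}(x)$ is a finite disjoint union of injective images of
projective spaces $\mathbb P\Hom_\Gam(M(x),S)$, and its Euler characteristic
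is positive.
By (\ref{chi}), the object $M(v)$ has a quotient $S'$ of class $d$.
It has no nonzero quotient of smaller class, because $x\in Z$.
Thus $S'$ is stable, and $\pa(S')=-\bil{m,d}$ by Lemma~\ref{par}.

Consider the variety of triples consisting of a module in $Z$ and two
lattices $L\subseteq L'$ in it, of classes $m-d$ and $m$, such that
$\pa(L'/L)\ge-\bil{m,d}$.
It is projective over $Z$ and its image contains the general module, so its
image contains $x$.
This gives a stable quotient $S$ of $M(x)$ of class $d$ with
$\pa(S)\ge-\bil{m,d}$.
But $S$ is a quotient of some $M(x_i)$. Then $k_i<0$, and Lemma~\ref{par} and
(\ref{strict}) give $\pa(S)=-\bil{X_i^+,d}<-\bil{m,d}$, a contradiction.
\end{proof}

\begin{example}
{\rm
Let $Q$ have two vertices and $g\ge1$ arrows from $2$ to $1$.

(a)\quad Take $Z_1=\{S_1\}$, $Z_2=\{S_2\}$ and $\ell=2$.
The sum of the two polytopes is a square.
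On the edge formed by $P(Z_1)$ and the largest lattice of $S_2$, the two
sides of the equality in (\ref{E}) are $-g$ and $0$.

(b)\quad Let $Z_1=Z_2$ consist of the representations of $Q$ with dimension
vector $\nu=(1,1)$, and take $\ell=4$.
The equality in (\ref{E}) is now trivial.
For general $x$, the lattices $(0,x,x,x,x)$ and $(0,0,x,x,x)$ span an edge on
which both sides equal $\bil{\nu,\nu}_Q=2-g$.
So it is the inequality which excludes $\rho_{Z_1}^2$ from $\cS^*$ when
$g\ge3$.
}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A piecewise linear flow}\label{flows}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $P,P'\subset K$ are polytopes with integral vertices, each
contained in a translate of $K^0$.
Let $V\subseteq K^0$ be the direction space of $P+P'$.
By (\ref{sym}) there is a number $\kappa$ such that
\begin{equation}\label{kappa}
\bil{a,a'}+\bil{a',a}=2\kappa,\qquad(a,a'\in P).
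\end{equation}

\subsection{}
We begin with a statement which does not involve the flow.

\begin{Lem}\label{convex}
Let $c\in\R$. Suppose that $\bil{b,a}=c$ for all $a\in P_\tau$ and
$b\in P'_\tau$ whenever $\dim(P+P')_\tau\le1$.
Then $\bil{b,a}=c$ for all $a\in P$ and $b\in P'$.
\end{Lem}

\begin{proof}
Put $B(b,a)=\bil{b,a}-c$, and let $V'\subseteq V$ be the direction space of
$P'$.
By induction we may assume that $\dim V\ge2$ and that $B$ vanishes on
$P'_\tau\times P_\tau$ for every nonzero $\tau\in V^*$.

We first find $a_0\in P$ with $B(P',a_0)=0$.
If $V'\ne V$, take $a_0\in P_\tau$ for a nonzero $\tau$ vanishing on $V'$.
Suppose that $V'=V$.
For each facet of $P'$, with outer normal $\tau$, choose $a_\tau\in P_\tau$.
The affine function $B(-,a_\tau)$ vanishes on the facet, so
$\bil{-,a_\tau}=\lambda_\tau\tau$ on $V$ for some $\lambda_\tau\in\R$.
If some $\lambda_\tau$ is zero, take $a_0=a_\tau$.
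If not, then since there are at least three facets, two of them have
coefficients $\lambda_\tau,\lambda_{\tau'}$ of the same sign.
For $v=a_{\tau'}-a_\tau$ we have $\tau(v)\le0\le\tau'(v)$, while
$\bil{v,v}=0$ gives $\lambda_\tau\tau(v)=\lambda_{\tau'}\tau'(v)$.
Hence $\tau(v)=0$ and $a_{\tau'}\in P_\tau$.
So $B(-,a_{\tau'})$ vanishes on two facets, contradicting
$\lambda_{\tau'}\ne0$.

Let $D=\{v\in V\mid\bil{P',v}=0\}$. We must show that $P-a_0\subseteq D$.
If $\tau\ne0$ vanishes on $D+V'$, then $P'_\tau=P'$, so
$P_\tau-a_0\subseteq D$ and $\tau\le0$ on $P-a_0$.
The same holds for $-\tau$, so $\tau$ is constant on $P+P'$, which is absurd.
Thus $V=D+V'$, and $P'$ is full-dimensional modulo $D$.

Let $\tau\in D^\perp$ be the outer normal of a facet of $P'$ modulo $D$.
Take $a\in P_\tau$, and choose $v\in V'$ congruent to $a-a_0$ modulo $D$.
The affine function $b\mapsto\bil{b,v}$ on $P'$ vanishes on $P'_\tau$.
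It is constant in the directions of $D\cap V'$, because
$\bil{v',v}=-\bil{v,v'}=0$ for $v'\in D$.
So its linear part is $\lambda\tau|_{V'}$ for some $\lambda$, and
$\lambda\tau(v)=\bil{v,v}=0$.
If $\lambda=0$, then $v\in D$. In either case $\tau(v)=0$, that is,
$\tau\le0$ on $P-a_0$.
These normals $\tau$ positively span $D^\perp$, so $P-a_0\subseteq D$.
\end{proof}

\subsection{}
Call $\tau\in V^*$ {\em regular} if it vanishes on no nonzero integral vector
of $V$.
A {\em trajectory} of $P$ is a continuous path $(\tau_t)_{t\in\R}$ in $V^*$
with the following properties:
\begin{itemize}
\item Outside a closed discrete set of times, $P_{\tau_t}$ is a vertex $a_t$
and $\dot\tau_t=\bil{a_t,-}|_V$.
\item The integral vectors of $V$ on which $\tau_t$ vanishes span at most a
line. If $\gamma\ne0$ is one of them, then $\bil{a,\gamma}\ne0$ for
$a\in P_{\tau_t}$.
\end{itemize}
Thus a trajectory crosses rational hyperplanes transversally and one at a
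time, and $\tau_t$ is regular for all but countably many $t$.
It is {\em recurrent} if $\liminf_{t\to+\infty}|\tau_t-\tau_0|=0$, and it
{\em escapes} if it is unbounded for $t\to+\infty$.

\begin{Lem}\label{exist}
Almost every point of $V^*$ is the initial point $\tau_0$ of a trajectory
which is recurrent or escapes.
\end{Lem}

\begin{proof}
The velocity is constant on each open chamber of the normal fan of $P$.
If a wall corresponds to an edge $[a,a']$ with direction $\gamma$, then
$\bil{a,\gamma}=\bil{a',\gamma}$.
So the two adjacent velocities have the same normal component, and a motion
which reaches the wall passes through it.
For a prescribed finite sequence of chambers, $\tau_t$ is a linear function
of $(\tau_0,t)$, and its derivative with respect to $\tau_0$ is a product of
transvections.
Hence the motion preserves volume.
Moreover the initial points of the motions which meet a rational subspace of
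codimension two, or which stay for some time in a rational hyperplane, lie in
countably many hyperplanes.

It remains to exclude infinitely many crossings in finite time, in either
direction of time. Such a motion stays in a ball.
The passage from one crossing point to the next is injective and preserves
the flux measure on the walls, which is finite on balls.
Consider the crossing points followed by infinitely many crossings in a given
ball.
By Poincar\'e's recurrence theorem, almost each of them returns infinitely
often to a set on which the time until the next crossing has a positive lower
bound.
So almost every motion is defined for all times.
The recurrence theorem for the time-one map now shows that almost every
trajectory which does not escape is recurrent.
\end{proof}

\subsection{}
For $q\in P$ put $\zeta_q=\bil{q,-}|_V$.
We call $q$ {\em optimal} if $q\in P_{\zeta_q}$, that is, if
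$\bil{q,a}\le\kappa$ for all $a\in P$.
By (\ref{kappa}), any two optimal points $p,q$ satisfy $\bil{q,p}=\kappa$.

\begin{Lem}\label{escape}
Suppose that a trajectory escapes.
Then there is an optimal point $q$ with $\zeta_q\ne0$ such that $\zeta_q$ is
a limit of positive multiples of regular points $\tau_t\ (t>0)$.
\end{Lem}

\begin{proof}
For $a\in P$, the function $t\mapsto\max_{a'\in P}\tau_t(a'-a)$ is
nonnegative and has derivative $\kappa-\bil{a_t,a}$.
So $A_t=\int_0^ta_s\,ds\in tP$ satisfies $\bil{A_t,a}\le t\kappa+O(1)$.
The conditions
\[
t\ge0,\qquad A\in tP,\qquad \bil{A,a}\le t\kappa\ \text{ for all vertices $a$
of $P$}
\]
form a finite system of linear inequalities in $(t,A)$.
Its nonzero solutions are the $(t,tq)$ with $q$ optimal.
By Hoffman's bound \cite{Ho}, the distance from a point to the solution set of
a consistent finite linear system is at most a constant times the largest
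violation.
Hence $\tau_t=\tau_0+\bil{A_t,-}|_V$ stays at bounded distance from the cone
$\{t\zeta_q\mid t\ge0,\ q\text{ optimal}\}$.
This cone is polyhedral, so it is closed and contains every limit direction
of the trajectory at infinity.
\end{proof}

\begin{Lem}\label{value}
Suppose that $\bil{b,a}=c$ at all vertices $a+b$ of $P+P'$.
Let $q\in P$, let $\zeta$ be $\zeta_q$ or $-\zeta_q$, and assume that
$q\in P_\zeta$. Then $\bil{b,q}=c$ for all $b\in P'_\zeta$.
\end{Lem}

\begin{proof}
By the choice of $\zeta$, the function $\bil{-,q}$ has a constant value $c'$
on $P'_\zeta$.
Take a trajectory $(\tau_t)$ of the polytope $P'_\zeta$ in $V^*$; the proof of
Lemma~\ref{exist} provides one.
At regular times let $a_t$ and $b_t$ be the vertices of $P_\zeta$ and
$P'_\zeta$ selected by $\tau_t$.
The nonnegative function $t\mapsto\max_{a\in P_\zeta}\tau_t(a-q)$ on $\R$ has
derivative $\bil{b_t,a_t-q}=c-c'$. Hence $c=c'$.
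\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Test sequences}\label{tests}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\si$ and two modules $x,y$.
We apply Section~\ref{flows} to $P=P(x)_\si$ and $P'=P(y)_\si$.
Our aim is to approximate each optimal point of $P$ by largest $\si$-lattices
of general modules.

\subsection{}\label{enlarge}
For each $i\in I$ and $1\le n<\ell$, add to $Q$ a new vertex $j(i,n)$ and an
arrow $j(i,n)\to i$.
This does not affect the lattices and the complexes attached to modules
supported on the old vertices.
Extend $\si$ by giving the coordinate of $j(i,n)$ in degree $n'$ the weight
$1$ if $n'\ge n$ and the weight $-1$ if $n'<n$.
The direct sum of the new simple modules then has a unique $\si$-lattice $R$,
in which $S_{j(i,n)}$ enters in degree $n$.
By (\ref{form}), for $N\in\cA$ supported on the old vertices,
\begin{equation}\label{seed}
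\bil{R,N}=-\dim N.
\end{equation}

Let $q\in P$ be optimal.
A {\em test sequence} for $q$ is a sequence of irreducible components for the
enlarged quiver, indexed by an infinite set of positive integers $k$, whose
general modules $w_k$ have the following properties:
\begin{itemize}
\item[(T1)] $P(w_k)_\si\subseteq m_0+kP$ for some $m_0$ independent of $k$;
\item[(T2)] $[W_k^+]/k$ tends to $q$, and $[W_k^-]/k$ tends to a point
$\check q\in P$;
\item[(T3)] $\bil{q,N}>0$ for every nonzero quotient $N$ of $M(w_k)$.
\end{itemize}
We call $(q,\check q)$ the {\em limits} of the sequence.

\begin{Lem}\label{test}
Every optimal point has a test sequence.
\end{Lem}

\begin{proof}
Put $\zeta=\zeta_q$.
The point $q$ is a convex combination of vertices of $P_\zeta$.
So there are lattices $L_1,L_2,\ldots$ in $x$, with classes in $P_\zeta$, such
that $[L_1]+\cdots+[L_k]-kq$ is bounded. (At each step use a vertex which is
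furthest behind its share.)
Put
\[
m_k=n_0[R]+[L_1]+\cdots+[L_k].
\]
Let $\Delta$ be the finite set of classes $d$ of nonzero subquotients of
$M(x)$ with $\zeta(d)\le0$.
By (\ref{seed}) we can choose $n_0$ so large that
\begin{equation}\label{neg}
\bil{m_k,d}+\dim\cR_d<0,\qquad(k\ge0,\ d\in\Delta).
\end{equation}
We construct by induction components satisfying (T1), (T3) and
$[W_k^+]=m_k$. A subsequence then satisfies (T2).
For $k=0$ take the semisimple module underlying $R^{\oplus n_0}$.

Given $w_{k-1}$, let $\cC$ be an irreducible component of $\Lam(m_k)$ through
the point
\[
o=(w_{k-1}\oplus x,\ W_{k-1}^+\oplus L_k),
\]
and let $(w,L)$ be a general point of $\cC$.
By \ref{pairs} we have $\dim\cC\ge\dim\Lam_\V$, where $\V$ is the underlying
space of $w$.
The existence of a lattice of given class, of one containing $L$, or of one
contained in $L$, is a closed condition on $\cC$, so it passes from $(w,L)$
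to $o$.
In particular $P(w)\subseteq P(w_{k-1})+P(x)$.
Hence $L$ is a $\si$-lattice and $w$ satisfies (T1).

Suppose that $d=[W^+/L]\ne0$.
Passing to $o$, we see that $d$ is the class of a subobject of $X^+/L_k$.
As $[L_k]\in P_\zeta$, we get $d\in\Delta$.
The general point of $\cC$ is then of the form $(w,\ker u)$ for a point of the
variety $\cI$ of Lemma~\ref{count}, formed with $m=m_k+d$ and the open set of
objects of $\cW$ in $\cR_d$.
But $\dim\cI<\dim\Lam_\V$ by (\ref{neg}), since $\bil{d,d}=0$.
So $L=W^+$, and $\cC$ maps onto a component of $\Lam_\V$ with general module
$w$.

Finally, suppose that $M(w)$ has a quotient of class $d\ne0$ with
$\zeta(d)\le0$.
Then $M(w_{k-1})\oplus L_k/X^-$ has a quotient $N$ of class $d$.
The form $\zeta$ is nonnegative on the quotients of $L_k/X^-$, so by (T3) for
$w_{k-1}$ the image of $M(w_{k-1})$ in $N$ is zero.
Hence $d\in\Delta$, and again Lemma~\ref{count} and (\ref{neg}) contradict
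$\dim\cC\ge\dim\Lam_\V$.
Thus we may take $w_k=w$.
\end{proof}

\subsection{}
We next compare the lower limits of two test sequences.

\begin{Lem}\label{lower}
Let $(w_k)$ and $(w'_l)$ be test sequences with limits $(p,\check p)$ and
$(q,\check q)$.
Then $\bil{N,\check p}\le o(l)$, uniformly in the subobjects $N$ of $M(w'_l)$.
\end{Lem}

\begin{proof}
The assertion only involves the polytopes of the components.
Let $L'_l$ be $\si$-lattices in $w'_l$ such that $[L'_l]/l$ tends to some
$a\in P$ along a subsequence.
Fix $w_k$, and take the $w'_l$ general with respect to $M(w_k)$.
By Lemma~\ref{hom}\,(b) and Lemma~\ref{general}\,(b),
\begin{align*}
\bil{W_k^-,W_l^{\prime+}/L'_l}
&\le\hom(W_l^{\prime+}/L'_l,M(w_k))\le\hom(M(w'_l),M(w_k))\\
&\le\max_L\,\bil{W_l^{\prime+},L/W_k^-}+(\dim M(w_k))^2,
\end{align*}
where $L$ runs over the $\si$-lattices in $w_k$.
Divide by $l$ and let $l\to\infty$. Then divide by $k$ and let $k\to\infty$.
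By (T1) and the optimality of $q$ we get
$\bil{\check p,q-a}\le\kappa-\bil{q,\check p}$.
By (\ref{kappa}) this means that $\bil{\check p,a}\ge\kappa$.

In particular $\bil{\check p,\check q}\ge\kappa$.
By symmetry $\bil{\check q,\check p}\ge\kappa$, so both are equal to $\kappa$.
Thus $\bil{a-\check q,\check p}\le0$ for every limit point $a$, which is the
assertion.
\end{proof}

Let $\tau\in V^*$ be regular, and let $w$ be a module such that $P(w)_\si$ is
contained in a translate of $V$.
We write $W(\tau)$ for the $\si$-lattice in $w$ whose class maximizes $\tau$.
This applies to $x$, to $y$ and to the $w_k$.

\begin{Lem}\label{omega}
There is a nonempty open set $\Omega\subset V^*$ such that, for every regular
$\tau\in\Omega$ and every test sequence with limits $(q,\check q)$,
\begin{itemize}
\item[(a)] $[X(\tau)]$ and $[Y(\tau)]$ maximize $\bil{-,\check q}$ on $P$ and
on $P'$, respectively;
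\item[(b)] $[W_k(\tau)]/k$ tends to $\check q$.
\end{itemize}
\end{Lem}

\begin{proof}
Call $N\in\cW$ {\em positive} if, for some test sequence with limits
$(p,\check p)$, the form $\bil{-,\check p}$ is positive on all nonzero
quotients of $N$.
We claim that then $\bil{N,\check q}\ge0$ for every test sequence $(w_k)$ with
limits $(q,\check q)$.
Otherwise $\hom(N,M(w_k))\ge\bil{W_k^-,N}$ grows at least linearly in $k$, and
so does the dimension of the sum $N_k$ of the images of all maps
$N\to M(w_k)$.
But $N_k$ is filtered by quotients of $N$, so
$\bil{N_k,\check p}\ge\eps\dim N_k$ for a fixed $\eps>0$.
This contradicts Lemma~\ref{lower}.

Let $M'$ be maximal among the subobjects of $M=M(x\oplus y)$ which are filtered
by positive objects.
By the claim, each $\bil{-,\check q}$ is nonnegative on the quotients of $M'$.
It is nonpositive on the subobjects of $M/M'$, since a minimal subobject with
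positive value would be a positive object.
Hence $M'$ maximizes all the forms $\bil{-,\check q}$ among the subobjects of
$M$.
So the faces of $P+P'$ selected by these forms have a nonempty intersection
$F$.
Finitely many of them already intersect in $F$. The sum $\tau^*$ of the
corresponding forms selects $F$.

Let $\Omega$ be a small ball around $\tau^*-\eps\dim$, where $\dim$ is the
total dimension and $\eps>0$ is small.
Every regular $\tau\in\Omega$ selects a vertex of $F$, which gives (a).
For $N=W_k(\tau)/W_k^-$, Lemma~\ref{lower} yields
\[
0\le\tau(N)\le\tau^*(N)-\tfrac\eps2\dim N\le o(k)-\tfrac\eps2\dim N.
\]
So $\dim N=o(k)$, which gives (b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{End of the proof of Theorems~\ref{ThmA} and \ref{ThmD}}\label{end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
Assume that $(Z_1,Z_2)$ satisfies (\ref{E}).
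By \ref{reform}, $\bil{b,a}$ has a constant value $c$ at the vertices $a+b$ of
$P(Z_1)+P(Z_2)$.
Choose $x\in Z_1$ with $P(x)=P(Z_1)$, and one form $\si$ for each face of
$P(Z_1)+P(Z_2)$.
Then choose $y\in Z_2$ with $P(y)=P(Z_2)$, so general that
Lemma~\ref{general}\,(a) applies to $y$ for these $\si$ and all composition
factors of $M_\si(x)$.
We shall prove the following statement, which depends on $\si$ only through
the face it selects.

\begin{Prop}\label{vanish}
We have $H^1(Y_\si^+,M_\si(x))=0$ for all $\si$.
\end{Prop}

Let $S$ be a composition factor of $M_\si(x)$. Then
\begin{equation}\label{factor}
\bil{Y_\si^+,S}\ge0\quad\Longrightarrow\quad H^1(Y_\si^+,S)=0.
\end{equation}
Indeed, otherwise Lemma~\ref{hom}\,(b) would make $S$ a quotient of
$M_\si(y)$, contrary to the choice of $y$.
By (\ref{E2}) and (\ref{factor}), the proposition holds for faces of dimension
at most one.

We proceed by induction on the dimension of the face.
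Fix $\si$, and keep the notation of Section~\ref{tests}, so that the face is
$P+P'$. We assume the proposition for its proper faces.

\subsection{}
Condition (\ref{E}) has the following effect on the flow.

\begin{Lem}\label{monotone}
Let $(\tau_t)$ be a trajectory of $P$, and let $w$ be a module such that
$P(w)_\si$ is contained in a translate of $V$.
As $t$ increases through regular times, the lattice $Y(\tau_t)$ and the number
$\bil{Y(\tau_t),W(\tau_t)}$ are nondecreasing.
\end{Lem}

\begin{proof}
Changes can only occur at the discrete set of times $t$ at which $\tau_t$
selects an edge of $P+P'+P(w)_\si$.
Let $\gamma$ be the nonnegative direction of such an edge.
It is the face of $P(x)+P(y)+P(w)$ selected by some form $\si'$.
In the rest of this proof, the symbols $X^\pm$, $Y^\pm$, $W^\pm$ and $M(-)$
refer to $\si'$.
The derivative of $\tau_t(\gamma)$ at the crossing is $\bil{X^+,\gamma}\ne0$.

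Suppose that $\bil{X^+,\gamma}>0$.
Then we pass from $(Y^-,W^-)$ to $(Y^+,W^+)$.
Every composition factor $S$ of $M(w)$ has $\bil{X^+,S}>0$, so it is a quotient
of $M(x)$ by Lemma~\ref{hom}\,(b).
We already know that $H^1(Y^+,M(x))=0$.
By right exactness $H^1(Y^+,S)=0$, and so $H^1(Y^+,M(w))=0$.
Now Lemma~\ref{hom}\,(d) gives $\bil{Y^-,W^-}\le\bil{Y^+,W^+}$.

Suppose that $\bil{X^+,\gamma}<0$.
Then we pass from $(Y^+,W^+)$ to $(Y^-,W^-)$.
By (\ref{E2}) we have $Y^+=Y^-$.
So $\bil{Y^+,M(w)}\le0$ by Lemma~\ref{hom}\,(b), that is,
$\bil{Y^+,W^+}\le\bil{Y^-,W^-}$.
\end{proof}

\subsection{}
Assume first that $\zeta_q=0$ for every optimal point $q$ of $P$.
By Lemmas~\ref{exist} and \ref{escape}, almost every trajectory is recurrent.
By Lemma~\ref{monotone}, the lattice $Y(\tau_t)$ is then constant for $t\ge0$
on almost every trajectory.

Consider an edge of $P+P'$, with the notation of \ref{reform}.
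If $\mu\bil{a^+,\gamma}\ne0$, the trajectories starting in a suitable open set
cross the corresponding wall, and $Y(\tau_t)$ changes.
So both sides of the equality in (\ref{E2}) are zero.
It follows that $\bil{b,a}=c$ for all $a\in[a^-,a^+]$ and $b\in[b^-,b^+]$.
By Lemma~\ref{convex} the form is constant on $P'\times P$.
Hence $\bil{Y^+,S}=0$ for all composition factors $S$ of $M(x)$, and
(\ref{factor}) gives $H^1(Y^+,M(x))=0$.

\subsection{}
Assume from now on that $\zeta_q\ne0$ for some optimal point $q$.

\begin{Lem}\label{key}
There is a test sequence with limits $(q,\check q)$ such that $\zeta_q\ne0$ and
\begin{equation}\label{ineq}
\max_{b\in P'}\,\bil{b,\check q}\le\min_{b\in P'}\,\bil{b,q}.
\end{equation}
\end{Lem}

\begin{proof}
Note that the minimum in (\ref{ineq}) is attained exactly on $P'_{\zeta_q}$.
Choose a trajectory which starts at a regular point $\tau_0$ of the set
$\Omega$ of Lemma~\ref{omega}, and which escapes or is recurrent.

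Suppose that it escapes.
Take $q$ as in Lemma~\ref{escape}, and a test sequence for $q$.
By (T3), the form $\zeta_q$ selects the vertex $[W_k^+]$ of $P(w_k)_\si$.
So for each $k$ there is a regular time $t>0$ with $W_k(\tau_t)=W_k^+$ and
$[Y(\tau_t)]\in P'_{\zeta_q}$.
Lemma~\ref{monotone} gives
\[
\bil{Y(\tau_0),W_k(\tau_0)}\le\bil{Y(\tau_t),W_k^+}
=k\min_{b\in P'}\,\bil{b,q}+o(k).
\]
Dividing by $k$ and using Lemma~\ref{omega}, we obtain (\ref{ineq}).

Suppose that the trajectory is recurrent.
Take any optimal $q$ with $\zeta_q\ne0$, and a test sequence for it.
Put
\[
\eps=\max_{a\in P}\,\bil{a,\check q}-\kappa\ge0.
\]
We claim that $\eps=0$.
By (T1), the point $a_k(\tau)=([W_k(\tau)]-m_0)/k$ lies in $P$.
The function
\[
f_k(\tau)=\tau([X(\tau)]-a_k(\tau))
\]
is the difference of the support functions of two polytopes contained in $P$.
So it extends to $V^*$, with a Lipschitz constant independent of $k$.
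By (\ref{kappa}), its derivative along the trajectory at a regular point $\tau$
is
\[
\bil{X(\tau),[X(\tau)]-a_k(\tau)}=\bil{a_k(\tau),X(\tau)}-\kappa.
\]
Take $w_k$ general with respect to $M(x)$.
By Lemma~\ref{hom}\,(d), Lemma~\ref{general}\,(b) and the optimality of $q$,
\begin{align*}
\bil{W_k(\tau),X(\tau)}&\le\bil{W_k^+,X^-}+\hom(M(w_k),M(x))\\
&\le\max_{a\in P}\,\bil{W_k^+,a}+O(1)=k\kappa+o(k).
\end{align*}
So the derivative is at most $o(1)$, uniformly in $\tau$.
On an interval $[0,t_0]$ during which the trajectory stays in $\Omega$, the
derivative is bounded and tends to $-\eps$ by Lemma~\ref{omega}.
Therefore
\[
\limsup_{k\to\infty}\,(f_k(\tau_t)-f_k(\tau_0))\le-\eps t_0,\qquad(t\ge t_0).
\]
By recurrence $\tau_t$ comes arbitrarily close to $\tau_0$, so $\eps=0$.

Thus $\check q$ lies in the face of $P$ selected by
$\bil{-,\check q}|_V=-\zeta_{\check q}$.
Applying Lemma~\ref{value} to $\check q$ and to $q$, we find that both sides of
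(\ref{ineq}) are equal to $c$.
\end{proof}

\subsection{}
We can now complete the induction step.

\begin{proof}[Proof of Proposition~\ref{vanish}]
Take the test sequence of Lemma~\ref{key}, with $w_k$ general with respect to
$M(y)$, and put $\zeta=\zeta_q$.
By Lemma~\ref{hom}\,(d) and the second inequality of
Lemma~\ref{general}\,(b),
\begin{align*}
\bil{Y^+,W_k^+}+h^1(Y^+,M(w_k))&=\bil{Y^+,W_k^-}+\hom(M(y),M(w_k))\\
&\le\max_{b\in P'}\,\bil{b,W_k^-}+O(1).
\end{align*}
Dividing by $k$ and comparing with (\ref{ineq}), we get
\begin{equation}\label{small}
[Y^+]\in P'_\zeta,\qquad h^1(Y^+,M(w_k))=o(k).
\end{equation}
Let $X'\subseteq X''$ be the smallest and the largest lattice in $x$ with class
in $P_\zeta$.
It is enough to show that $H^1(Y^+,-)$ vanishes on each of
\[
X'/X^-,\qquad X''/X',\qquad X^+/X''.
\]
For $X''/X'$ this is the induction hypothesis for the proper face
$(P+P')_\zeta$, because $Y^+$ is the largest lattice in $y$ with class in
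$P'_\zeta$.

The form $\zeta$ is negative on the nonzero subobjects of $X^+/X''$.
By (\ref{small}) it is nonnegative on the quotients of $M(y)$.
So $\Hom_\Gam(M(y),X^+/X'')=0$.
Both $[X^+]+[Y^+]$ and $[X'']+[Y^+]$ are vertices of $P+P'$, so
$\bil{Y^+,X^+/X''}=c-c=0$.
Hence $H^1(Y^+,X^+/X'')=0$ by Lemma~\ref{hom}\,(b).

Finally, suppose that $H^1(Y^+,X'/X^-)\ne0$.
Let $N$ be a quotient of $X'/X^-$ of minimal dimension such that
$H^1(Y^+,N)\ne0$. By the definition of $X'$ we have $\zeta(N)>0$.
Fix a nonzero linear form $\varphi$ on $H^1(Y^+,N)$.
By minimality and right exactness, every nonzero map $u:M(w_k)\to N$ induces a
surjection $u_*$ on $H^1(Y^+,-)$.
So the linear map $u\mapsto\varphi u_*$ is injective, and
\[
h^1(Y^+,M(w_k))\ge\hom(M(w_k),N)\ge\bil{W_k^+,N}=k\,\zeta(N)+o(k).
\]
This contradicts (\ref{small}).
\end{proof}

\subsection{}
It remains to deduce the results of the introduction.

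\begin{proof}[Proof of Theorem~\ref{ThmD}]
If $\ext^1_\Lam(Z_1,Z_2)=0$, then $\rho_{Z_1}\rho_{Z_2}\in\cS^*$ by
\cite{CBSc} and \cite[Theorem 1.1]{GLS1}, and Proposition~\ref{necessary}
gives (\ref{E}).

Conversely, assume (\ref{E}) and apply Proposition~\ref{vanish} with $\si=0$.
Then $Y^+$ is the largest lattice in $y$ and $X^-$ is the smallest lattice in
$x$.
Comparison with composition series shows that $Y^+_n=y$ for $n\ge\dim y$ and
that $X^-_n=0$ for $n\le\ell-\dim x$.
As $\ell\ge\dim x+\dim y$, we get $C(Y^+,X^-)=0$. Hence
\[
E_0(y,x)\cong H^1(Y^+,X^+)\cong H^1(Y^+,M_0(x))=0.
\]
By Lemma~\ref{hom}\,(c) and the semicontinuity of $\hom(y,x)$, the space
$E_0(y,x)$ vanishes for general $(x,y)\in Z_1\times Z_2$.
Since (\ref{E}) is symmetric in $Z_1$ and $Z_2$, so does $E_0(x,y)$.
By Lemma~\ref{hom}\,(c) again, $\ext^1_\Lam(Z_1,Z_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
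For large $\ell$, Proposition~\ref{necessary} and Theorem~\ref{ThmD} show that
(a) implies (b).
The implication (b) $\Rightarrow$ (c) follows from \cite{CBSc} and
\cite[Theorem 1.1]{GLS1} by induction on $r$, and (c) $\Rightarrow$ (a) is
trivial.
\end{proof}

Corollary~\ref{CorB} and the last assertion of Corollary~\ref{CorC} are
immediate.
Moreover, Theorem~\ref{ThmA} says that $\rho_Z=\rho_{Z_1}\cdots\rho_{Z_r}$ if
and only if $Z=\overline{Z_1\oplus\cdots\oplus Z_r}$.
The other assertions of Corollary~\ref{CorC} thus follow from the existence
and uniqueness of the canonical decomposition.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{}
For $Z_1=Z_2=Z\subseteq\Lam_\V$ and $\ell\ge2\dim\V$, Theorem~\ref{ThmD}
becomes a test on a single polytope: $Z$ is pseudorigid if and only if
$\bil{a^+,a^+-a^-}\ge0$ for every edge $[a^-,a^+]$ of $P(Z)$.

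\subsection{}
Corollary~\ref{CorC} describes the factorizations of $\rho_Z$ into elements of
$\cS^*$.
One may ask whether $\rho_Z$ is even an irreducible element of the ring $\M^*$
when $Z$ is indecomposable, as in the result of \cite{GLS4} for cluster
variables.
We do not prove this.
The argument of Section~\ref{edges} uses that each factor comes from a general
module, and it does not apply to arbitrary factors in $\M^*$.

\end{document}
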